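\documentclass[preprint,pre,amsmath,amssymb]{revtex4}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}{\par\noindent\emph{Proof.} }{\hfill$\square$\par\medskip}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Congruences and finite size correction for dimers on odd-by-odd lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the densest dimer packings of odd-by-odd lattices, which leave one site vacant. On the $(2k+1)\times(2k+1)$ lattice their number is $2^kc_k$ with $c_k$ odd. Kong conjectured in 2006 that $c_k$ is $1$ or $-7$ modulo $16$ according to the parity of $k$. We prove this conjecture, determine $c_k$ modulo $32$, and show that $c_k$ is eventually periodic modulo every power of $2$. We extend the factor $2^k$ to all odd-by-odd rectangles and settle two conjectures of Byun and Goddard. We also obtain the asymptotic number of packings, including its amplitude. On the $n\times n$ lattice the logarithmic correction is $\frac74\ln n$, not the $2\ln n$ extrapolated from strips.
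\end{abstract}

\maketitle

\section{Introduction}

The close-packed dimer configurations of an $m\times n$ lattice with $mn$ even are counted by a product formula \cite{Kasteleyn,TF}. On the $2k\times2k$ lattice their number is $2^k$ times an odd square, and the odd factor obeys congruences modulo powers of $2$ \cite{John,Cohn}. When $m$ and $n$ are both odd, one site stays vacant. A product formula survives if the vacancy is on the boundary \cite{Temperley,Tzeng}, but none is known for the total number $a(m,n)$ of packings.

Kong \cite{Kong} computed $a(n,n)$ for $n\le19$. He conjectured that $a(2k+1,2k+1)=2^kc_k$ with $c_k$ odd (and squarefree for $k>1$), and that
\begin{equation}\label{E:conj}
c_k\equiv1\pmod{16}\quad(k\text{ even}),\qquad c_k\equiv-7\pmod{16}\quad(k\text{ odd}).
\end{equation}
From fits on long strips he also proposed
\begin{equation}\label{E:kong}
\ln a(m,n)\approx mnf_b+(m+n)f_s+\ln(m+1)+\ln(n+1),
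\end{equation}
where $f_b=G/\pi$, $f_s=f_b-\frac12\ln(1+\sqrt2)$, and $G$ is Catalan's constant.

Tenner \cite{Tenner} showed that a central vacancy gives $2^k$ times an odd square. Byun and Goddard \cite{BG} showed that every position of the vacancy gives a multiple of $2^k$. This proves that $c_k$ is odd, and in fact that $c_k\equiv1\pmod4$. They left even $c_k\equiv1\pmod 8$ as a conjecture, and reduced it to the claim that each noncentral vacancy on the middle row gives a multiple of $2^{k+1}$. On the asymptotic side, Bouttier \emph{et al.} \cite{BBGJ} found, numerically and by a Coulomb gas argument, that a central vacancy is more likely than a boundary vacancy by a factor of order $n^{1/4}$. Bene\v{s}, Lawler and Viklund \cite{BLV} proved the corresponding power law for random walk loops, with an undetermined constant.

In Section \ref{S:method} we write the number of packings with a given vacancy as a determinant. In Section \ref{S:number} we show that a vacancy at distance $\rho\ge1$ from the center gives a multiple of $2^{k+2\rho-1}$. Only five positions then matter modulo $32$, and we evaluate them to obtain our main result,
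\begin{equation}\label{E:main}
c_k\equiv
\begin{cases}
1+8k \pmod{32} & \text{if $k$ is odd,}\\
1+8k+2k(k+2) \pmod{32} & \text{if $k$ is even.}
\end{cases}
\end{equation}
This implies Eq.~(\ref{E:conj}). We then treat higher powers of $2$ and rectangles. In Section \ref{S:FSC} we find the asymptotic form of $a(m,n)$ and correct Eq.~(\ref{E:kong}). Section \ref{S:discussion} lists what remains open.

\section{Determinant method}\label{S:method}

Let $m=2p+1$ and $n=2q+1$. We place the sites at the points of $(\frac12\Z)^2$ inside the rectangle $\Omega=(0,p+1)\times(0,q+1)$. Sites with two integer coordinates are \emph{vertices}, and they form the grid $\Lambda=\{1,\dots,p\}\times\{1,\dots,q\}$. Sites with no integer coordinate are \emph{faces}, and the rest are \emph{edge sites}. Every dimer covers one edge site, and the vertices and faces together outnumber the edge sites by one. So the vacancy $h$ is a vertex or a face. We write $a(h)$ for the number of packings with vacancy $h$.

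Let $A$ be the adjacency matrix of $\Lambda$. A \emph{cut} is a path of faces leading to the boundary, starting from $h$ if $h$ is a face and from a face with corner $h$ if $h$ is a vertex. We obtain $A_h$ from $A$ by reversing the sign of each edge crossed by the cut and, if $h$ is a vertex, deleting its row and column. The product of signs along a cycle is then $-1$ exactly when the cycle surrounds $h$. Changing the cut conjugates $A_h$ by a diagonal matrix of signs.

The following lemma is the spanning web formula of Ref.~\cite{BBGJ}, written on the dual grid so that the diagonal is constant.

\begin{lemma}\label{L:det}
If $h$ is a face, $a(h)=\det(4-A_h)$. If $h$ is a vertex, $a(h)=2\det(4-A_h)$.
\end{lemma}

\begin{pf}
From each vertex $z\ne h$ draw a unit arrow in the direction of its dimer. Arrows may end at $h$ or on $\partial\Omega$, and no two of them form a cycle of length two. Fix such a set of arrows. The uncovered edge sites are the edges of a graph on the faces. To complete the packing we must match these edges with the faces other than $h$. A component admits two such matchings if it has exactly one cycle and does not contain $h$, one if it is a tree containing $h$, and none otherwise. The components correspond to the regions into which the arrows cut $\Omega$, and independent cycles correspond to holes in these regions.

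Each component of the arrow graph is attached to $\partial\Omega$, is a tree rooted at $h$, or contains exactly one cycle. If some cycle does not surround $h$, an innermost such cycle bounds a region with no hole that does not contain $h$. There is then no completion. If there are $\nu$ cycles and all surround $h$, the regions are $\nu$ annuli and one innermost region. The latter is a disc containing $h$ if $h$ is a face, and an annulus if $h$ is a vertex. The number of completions is $2^\nu$ or $2^{\nu+1}$, respectively.

Row $z$ of $4-A_h$ is the sum of the vectors $e_z-\sigma_{zz'}e_{z'}$ over the four neighbors $z'$ of $z$. Here $\sigma_{zz'}$ is the sign of the edge, and $e_{z'}=0$ at $h$ and on $\partial\Omega$. Expanding by rows, as in Ref.~\cite{Forman}, gives a sum over sets of arrows with a factor $1-\prod\sigma$ for each cycle. This factor is $2$ for a cycle surrounding $h$ and $0$ otherwise.
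\end{pf}

There is an immediate consequence. If $h$ is a vertex and $pq$ is even, then $A_h$ is a bipartite matrix of odd size. Its characteristic polynomial is odd, so $8\mid a(h)$. Byun and Goddard had conjectured that $4\mid a(h)$ in this case (Conjecture 2 of Ref.~\cite{BG}).

\section{Number-theoretical properties}\label{S:number}

Until Section \ref{S:rect} we take $p=q=k\ge1$ and put $N=k+1$. We use the diagonal coordinates
\[
\alpha=x+y-N,\qquad \beta=x-y .
\]
The vacancy is at $h=\frac12(N+u,N+v)$, where $u\equiv v\pmod 2$ and $(u,v)$ is its offset from the center in units of the original lattice spacing. We put $\rho=\max(|u|,|v|)$, so that $\rho\le k$.

\subsection{Zero modes and divisibility}

We regard $4-A_h$ as a $2$-adically small perturbation of $-A_h$. A \emph{zero mode} is a solution of $A\psi=0$, extended by zero to $\partial\Omega$. It is determined by its first row. For $0\le j\le N$ let $\chi_j$ be the indicator of the integers congruent to $\pm j$ modulo $2N$, and put
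\begin{equation}\label{E:f}
f_j(x,y)=(-1)^y\,[\chi_j(x-y)-\chi_j(x+y)].
\end{equation}
This function vanishes on $\partial\Omega$ and is a zero mode. It is supported on a billiard path. The use of such paths modulo $2$ to find powers of $2$ in dimer counts is due to Barkley and Liu \cite{Barkley}. We shall use them over $\Z$ as well.

The first row of $f_j$ is $e_{j-1}-e_{j+1}$, where $e_i=0$ unless $1\le i\le k$. Omitting any two consecutive indices therefore leaves a basis of the zero modes, over $\Z$ and modulo every prime. In particular their rank is always $k$. By Eq.~(\ref{E:f}), zero modes are invariant modulo $2$ under the half-turn of the square. Hence, for two zero modes,
\begin{equation}\label{E:gram}
\psi\cdot\psi'\ \text{ is even if $k$ is even, or if $\psi$ vanishes at the central vertex.}
\end{equation}

\begin{theorem}\label{T:div}
Let $\rho\ge1$. Then $a(h)$ is divisible by $2^{k+2\rho}$ if $k$ is even, and by $2^{k+2\rho-1}$ if $k$ is odd.
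\end{theorem}

\begin{pf}
By symmetry assume $u\ge|v|$. Put $s=(u+v)/2$ and $t=(u-v)/2$, so that $s+t=\rho$. Run the cut horizontally to the right, starting from the face at the lower right of $h$ if $h$ is a vertex. Then $h$ and both ends of every cut edge lie in the wedge $\alpha\ge s$, $\beta\ge t$. In this wedge $f_j$ vanishes unless $\beta=j$ or $\alpha=N-j$. So the $\rho$ modes $f_j$ with $j<t$ or $j>N-s$ vanish there and are annihilated by $A_h$. They are part of a basis of the zero modes, since the indices $t$ and $t+1$ are not among them.

Put $\delta=k$ if $h$ is a face and $\delta=k-1$ if $h$ is a vertex. Choose a basis $z_1,z_2,\dots$ of the integer lattice on which $A_h$ acts, such that $z_1,\dots,z_\rho$ span these $\rho$ modes and $z_1,\dots,z_\delta$ are zero modes. This is possible because vanishing at $h$ is one linear condition. If $k$ is odd, we can also arrange that $z_2,\dots,z_\rho$ vanish at the center.

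The matrix with entries $z_i\cdot(4-A_h)z_j$ has determinant $\det(4-A_h)$. Its entries equal $4z_i\cdot z_j$ when $i\le\rho$ or $j\le\rho$, and its first $\delta$ columns are even. Divide the first $\rho$ columns by $4$ and the next $\delta-\rho$ columns by $2$. By Eq.~(\ref{E:gram}) the first $\rho$ rows are still even, except possibly the first row when $k$ is odd. So the determinant is divisible by $2^{\delta+2\rho}$ for even $k$ and by $2^{\delta+2\rho-1}$ for odd $k$. Lemma \ref{L:det} completes the proof.
\end{pf}

\subsection{The congruence modulo $32$}

Put $r=\lfloor k/2\rfloor$ and $c=(r+1,r+1)$. Let $D$ be the set of vertices in rows $r$ and $r+1$ with $\alpha,\beta\ge0$. It has $k$ elements and contains $c$.

\begin{lemma}\label{L:D}
Restriction to $D$ is a bijection from the integer zero modes onto $\Z^D$.
\end{lemma}

\begin{pf}
Both lattices have rank $k$, so it suffices to prove injectivity modulo every prime. Suppose that $\psi$ vanishes on $D$. Solving $A\psi=0$ row by row, upward and downward, shows that $\psi$ vanishes on the wedge $\alpha,\beta\ge0$. This wedge contains the last column, which determines $\psi$.
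\end{pf}

For $z\in D$ let $\varphi_z$ be the zero mode equal to $1$ at $z$ and to $0$ on the rest of $D$. Let $P$ be the adjacency matrix of the $r$ vertical edges with both ends in $D$, and let $D'$ be the set of their endpoints. Thus $D'=D$ for even $k$, and $D'=D\setminus\{c\}$ for odd $k$. The vectors $\varphi_z$ $(z\in D)$ and $e_z$ $(z\notin D)$ form a basis of $\Z^\Lambda$. In this basis the bilinear form $A-2P$ becomes
\begin{equation}\label{E:normal}
(-2P|_D)\oplus U,
\end{equation}
where $U$ is the restriction of $A$ to $\Lambda\setminus D$. The form $A$ itself becomes $0\oplus U$. Since $A$ has corank $k$ modulo every prime, $\det U=\pm1$. Deleting the row and column of $c$ from $A-2P$ amounts to dropping $\varphi_c$ from the basis.

Write $A_0$ for the matrix of the central vacancy $h_0$, and $A_1$ for that of a vacancy $h_1$ with $\rho=1$. For even $k$ we may take $A_0=A-2P$, and $A_1$ is the same matrix with $c$ deleted. For odd $k$ the two roles are exchanged.

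\begin{lemma}\label{L:one}
We have $a(h_1)/2^k\equiv2k\pmod8$.
\end{lemma}

\begin{pf}
Define $\delta$ as in the proof of Theorem \ref{T:div}. By Eq.~(\ref{E:normal}), the form $A_1$ is equivalent to $(0)\oplus(-2P')\oplus U$, where $P'$ is a permutation matrix of size $\delta-1$. Its kernel has rank one. By the proof of Theorem \ref{T:div} it is generated by $f_0$ or $f_N$, and each of these has squared length $k$.

It follows that $F(\mu)=2^{-\delta}\det(2\mu-A_1)$ has integer coefficients and linear term $\pm k\mu$. The polynomial $F$ is odd, because $A_1$ is bipartite of odd size. For odd $k$ the sign is $+$, because the nonzero eigenvalues form an even number $(k^2-1)/2$ of opposite pairs. For even $k$ we have $-2k\equiv2k\pmod8$. In both cases $a(h_1)/2^k=F(2)\equiv2k\pmod8$.
\end{pf}

\begin{lemma}\label{L:center}
Modulo $32$, $a(h_0)/2^k$ is $1$ for odd $k$ and $1+2k(k+2)$ for even $k$.
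\end{lemma}

\begin{pf}
Let $\Phi$ be the matrix with columns $\varphi_z$, $z\in D'$. Equation (\ref{E:normal}) gives $|\det A_0|=2^{2r}$ and shows that
\begin{equation}\label{E:B}
B:=2A_0^{-1}=-\Phi P\Phi^{T}+2U^{-1}
\end{equation}
is an integer matrix. Here $U^{-1}$ is extended by zero. The matrix $A_0$ is bipartite and its size is a multiple of $4$, so $\det(-A_0)>0$. Lemma \ref{L:det} gives
\begin{equation}\label{E:center}
a(h_0)/2^k=\det(1-2B)=\det(1-4MM^T),
\end{equation}
where $M$ is the block of $B$ between the two colors of the checkerboard coloring of $\Lambda$. By Eq.~(\ref{E:gram}), $\Phi^T\Phi$ is even. Hence $B^2$ is even, and so is its block $MM^T$. Therefore
\[
a(h_0)/2^k\equiv1-4T\pmod{64},\qquad T=\tr MM^T=\sum B(z,w)^2,
\]
where the sum runs over unordered pairs $\{z,w\}$ of opposite colors.

We compute $T$ modulo $8$. A symmetry of the square only changes the cut, so $B(z,w)^2$ is constant on each orbit of pairs. The half-turn preserves colors and fixes no vertex other than $h_0$, so it fixes no pair. A diagonal reflection also preserves colors, and its fixed vertices all have one color, so it fixes no pair either. Hence every orbit has size $8$ or $4$. An orbit of size $4$ contains exactly two pairs fixed by $\theta(x,y)=(x,N-y)$, and the left-right reflection exchanges them. Thus $T$ is, modulo $8$, four times the number of orbits of size $4$ on which $B$ is odd.

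\emph{Odd $k$.} Here $\theta$ preserves colors, so a fixed pair lies in the middle row. Each $\varphi_z$ is invariant modulo $2$ under the half-turn. So by Eq.~(\ref{E:B}) we may move both points into the right half of that row without changing $B(z,w)$ modulo $2$. They then lie in $D'$, and $B(z,w)\equiv P(z,w)=0$. Hence $T\equiv0\pmod 8$.

\emph{Even $k$.} The orbits of size $4$ are represented by the pairs $\{z,\theta z\}$ with $z\in\{r+1,\dots,k\}^2$. The reflection $\theta$ permutes $D$ as $P$ does, and $\varphi_{\theta w}(\theta z)=\varphi_w(z)$. Therefore
\[
B(z,\theta z)\equiv\sum_{w\in D}\varphi_w(z)^2\equiv\sum_{w\in D}\varphi_w(z)\pmod2 .
\]
The right side is the zero mode modulo $2$ that equals $1$ on $D$. We claim that it is the indicator of the diamond $|\alpha|,|\beta|\le r$. This diamond contains $D$ and does not meet $\partial\Omega$. The neighbors of $(\alpha,\beta)$ are the four points $(\alpha\pm1,\beta\pm1)$. An odd number of them lie in the diamond only if both $|\alpha|$ and $|\beta|$ belong to $\{r,r+1\}$. Since $\alpha+\beta$ is odd, this forces $|\alpha|+|\beta|=N$, which is the equation of $\partial\Omega$. This proves the claim.

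The diamond has $r(r+1)/2$ points in the quadrant $\{r+1,\dots,k\}^2$. So $T\equiv2r(r+1)\pmod8$, and $-4T\equiv8r(r+1)=2k(k+2)\pmod{32}$.
\end{pf}

\begin{theorem}\label{T:main}
Equation (\ref{E:main}) holds for all $k\ge1$. In particular, Kong's conjecture (\ref{E:conj}) is true.
\end{theorem}

\begin{pf}
The orbit of a noncentral vacancy under the symmetries of the square has size $4$ or $8$. By Theorem \ref{T:div}, each orbit with $\rho\ge2$ contributes a multiple of $32$ to $c_k$. There are four vacancies with $\rho=1$. So $c_k\equiv[a(h_0)+4a(h_1)]/2^k\pmod{32}$, and Lemmas \ref{L:one} and \ref{L:center} give Eq.~(\ref{E:main}). For even $k$, the term $2k(k+2)$ is a multiple of $16$.
\end{pf}

The result can be compared with Table I of Ref.~\cite{Kong}. For $k=1,\dots,9$ the values listed there give $c_k\equiv9,1,25,17,9,17,25,1,9\pmod{32}$, in agreement with Eq.~(\ref{E:main}).

\subsection{Higher powers of $2$}

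\begin{theorem}\label{T:periodic}
For every $e\ge1$, the sequence $c_k$ is eventually periodic modulo $2^e$, with a period that is a power of $2$.
\end{theorem}

We need a simple case of lattice point counting in parametric polytopes. Call a function of integer variables $\xi_1,\dots,\xi_l,k$ \emph{tame} if it is a finite sum of rational polynomials multiplied by indicators of sets of the following kind. Each set is defined by congruences modulo powers of $2$ and by inequalities $\epsilon\xi_i+\epsilon'\xi_j\le bk+b'$, where $\epsilon,\epsilon'\in\{0,\pm1\}$ and $b,b'\in\Z[\frac12]$. We allow $i=j$. For large $k$, a tame function of $k$ alone is a polynomial on each residue class modulo some power of $2$. A family of matrices indexed by $\Lambda$ is tame if its $(z,w)$ entry is a tame function of $k$ and of the diagonal coordinates of $z$ and $w$.

\begin{lemma}\label{L:tame}
Products and traces of tame matrices are tame. The matrix $B$, extended by zero at $c$ when $k$ is odd, is tame.
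\end{lemma}

\begin{pf}
For the first statement we show that summing a tame function over one variable $\xi$, with $|\xi|\le k$, preserves tameness. Fix the residue of $\xi$ modulo a high power of $2$, and those of the other variables modulo a still higher power. The congruences are then decided, and $\xi$ runs through an arithmetic progression. Each bound on $\xi$, rounded to a term of the progression, has the form $\pm\xi_i+bk+b'$ or $bk+b'$. Split into cases according to which lower bound is largest, which upper bound is smallest, and whether the range is empty. These cases are defined by permitted inequalities. In each case the sum is a polynomial in the two ends of the range and the other variables.

For the second statement let $K(x,y)$ be the indicator that $|x|\le y-1$ and $x+y$ is odd. Define
\[
H\big((x,y),(x',y')\big)=(-1)^{y-y'-1}\big[K(x-x',y-y')-K(x+x',y-y')-K(x+x'-2N,y-y')\big].
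\]
This matrix is tame. By the method of images, $Hg$ vanishes on the first row and satisfies $AHg=g$ on all rows but the last. Hence $(1-HA)\psi$ is the zero mode with the same first row as $\psi$. Let $H_\downarrow$ and $H_\leftarrow$ be the corresponding matrices that start from the last row and from the last column.

Let $\Pi\psi$ be the zero mode that agrees with $\psi$ on $D$. The two stages in the proof of Lemma \ref{L:D} give
\[
\Pi=(1-H_\leftarrow A)\,\big(1-H\,\mathbf 1_{y>r}A-H_\downarrow\mathbf 1_{y\le r}A\big)\,\mathbf 1_D,
\]
where $\mathbf 1$ denotes multiplication by an indicator. So $\Pi$ is tame, and so is $\Phi P\Phi^T=\Pi P\Pi^T$.

Finally, $g'=(1-\Pi^T)g$ agrees with $g$ outside $D$ and is orthogonal to all zero modes. The vector $AHg'-g'$ is supported on the last row and is also orthogonal to all zero modes, so it vanishes. Thus $\psi=(1-\Pi)Hg'$ vanishes on $D$ and satisfies $A\psi=g$ outside $D$. This shows that $U^{-1}=(1-\Pi)H(1-\Pi^T)$, and Eq.~(\ref{E:B}) shows that $B$ is tame.
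\end{pf}

\noindent\emph{Proof of Theorem \ref{T:periodic}.}
By Theorem \ref{T:div}, only the offsets with $\rho\le e$ contribute to $c_k$ modulo $2^e$. Fix one such offset and the parity of $k$, and let $k$ be large. Let $W_h$ be $4-A_h$, extended by a diagonal entry $1$ at $h$ if $h$ is a vertex. Choose the cut for $h$ to be a fixed path followed by the central cut. Then $E=W_h-W_{h_0}$ is a fixed integer matrix supported near $c$. By Eq.~(\ref{E:center}),
\[
a(h)/2^k=\kappa\,\det(1-2B)\,\det(1+W_{h_0}^{-1}E),
\]
where $\kappa\in\{\frac12,1,2\}$ is fixed and the last determinant has bounded size. Apart from the unit entry at $c$ for odd $k$, we have the $2$-adic expansions
\[
W_{h_0}^{-1}=-\frac12\sum_{j\ge0}2^jB^{j+1},\qquad \det(1-2B)=\sum_{j\ge0}(-2)^j\tr\wedge^jB .
\]
To compute modulo $2^e$ we may truncate both series at an order independent of $k$. By Newton's identities, what remains is a fixed rational polynomial in finitely many traces of powers of $B$ and entries of these powers at fixed offsets from $c$. By Lemma \ref{L:tame} it is a tame function of $k$. The theorem follows, because a rational polynomial is uniformly continuous on $\Z$ in the $2$-adic metric. \hfill$\square$

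\subsection{Rectangles}\label{S:rect}

\begin{theorem}\label{T:rect}
Let $d=\gcd(p+1,q+1)$. Every $a(h)$ is divisible by $2^{d-1}$. The integer $a(2p+1,2q+1)/2^{d-1}$ is odd if and only if $(p+1)/d$ and $(q+1)/d$ are both odd.
\end{theorem}

The case $d=1$ and the case $p=q$ are in Ref.~\cite{BG}.

\medskip
\begin{pf}
Let $J$ be the adjacency matrix of a path with $p$ vertices, and let $C_j$ be the characteristic polynomial of a path with $j$ vertices. The first rows of the zero modes form the kernel of $C_q(J)$. The minimal polynomial of $J$ is $C_p$, and the Euclidean algorithm for these Chebyshev polynomials gives $\gcd(C_p,C_q)=C_{d-1}$ over any field. So the zero modes have rank $d-1$ modulo every prime. They are therefore spanned by the functions (\ref{E:f}) with $N$ replaced by $d$. These vanish on the lines $x\in d\Z$ and $y\in d\Z$, which divide $\Omega$ into $d\times d$ blocks. On each block they restrict to the zero modes of a square with $k=d-1$.

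As in the proof of Theorem \ref{T:div}, these modes give $d-1$ even columns for a face and at least $d-2$ for a vertex. Hence $2^{d-1}\mid a(h)$. The half-turn pairs off the noncentral vacancies, so modulo $2^d$ only the center of $\Omega$ contributes.

If one of the two quotients is even, the center lies on a dividing line. It is then an edge site, which contributes nothing, or a vertex at which all $d-1$ modes vanish, which contributes a multiple of $2^d$.

If both quotients are odd, the center of $\Omega$ is the center of a block. Define $D$, $P$ and $\Phi$ in that block. Let $\tilde P$ be the adjacency matrix of the edges crossed by the horizontal cut, continued to $\partial\Omega$. Write $4-A_h$ in the basis used for Eq.~(\ref{E:normal}) and halve the $2r$ columns that belong to $\Phi$. Modulo $2$ the result is block triangular, with diagonal blocks $\Phi^T\tilde P\Phi$ and $U$. As before, $\det U=\pm1$. For modes $\psi$ and $\psi'$, each further block crossed by the cut adds to $\psi\cdot\tilde P\psi'$ an amount congruent modulo $2$ to
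\[
\sum_x\big[\psi(x,y)\psi'(x,y+1)-\psi(x,y+1)\psi'(x,y)\big],
\]
the sum being taken across that block. This Wronskian does not depend on $y$, and it vanishes at the bottom of the block. So $\Phi^T\tilde P\Phi\equiv P|_{D'}$, which is invertible. By Lemma \ref{L:det}, the center contributes an odd multiple of $2^{d-1}$.
\end{pf}

\section{Finite size correction}\label{S:FSC}

Let $\tau=\det(4-A)$. This is the number of packings with the vacancy at a corner, and also the number of spanning trees of the $(p+1)\times(q+1)$ grid. Let $\rad_\Omega(z)$ be the conformal radius of $\Omega$ at $z$, normalized to be $1$ at the center of the unit disc. Let $I(\xi)$ be the integral of $\rad^{1/4}$ over the rectangle $(0,\xi)\times(0,1)$. We write $\eta$ and $\zeta$ for the Dedekind and Riemann functions.

\begin{theorem}\label{T:asym}
As $\min(m,n)\to\infty$,
\begin{equation}\label{E:asym}
a(m,n)\sim2\gamma\,\tau\int_\Omega\rad_\Omega(z)^{1/4}\,d^2z,\qquad\gamma=2^{-13/24}\sqrt\pi\,e^{3\zeta'(-1)} .
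\end{equation}
If in addition $(m+1)/(n+1)\to\xi\in(0,\infty)$, then
\begin{equation}\label{E:fsc}
\ln a(m,n)=mnf_b+(m+n)f_s+\frac74\ln(n+1)+\ln C(\xi)+o(1),
\end{equation}
where $C(\xi)=2^{-1/24}\sqrt\pi\,(\sqrt2-1)\,e^{G/\pi+3\zeta'(-1)}\,\eta(i\xi)\,I(\xi)$.
\end{theorem}

For a finite set $V\subset\Z^2$, a face $h$, and a corner $z\in V$ of $h$, form $A$ and $A_h$ on $V$ and put
\[
Q_V(h)=\frac{\det(4-A_h)}{\det(4-A)},\qquad g_V=(4-A_h)^{-1}(z,z).
\]
By Lemma \ref{L:det} and Cramer's rule,
\begin{equation}\label{E:ratio}
a(h)/\tau=Q_\Lambda(h),\qquad a(z)/\tau=2g_\Lambda Q_\Lambda(h).
\end{equation}

Expanding the logarithms of the determinants gives $\ln Q_V(h)=2\sum4^{-|\ell|}/|\ell|$. The sum runs over rooted closed walks $\ell$ in $V$ with odd winding number about $h$. In particular $Q_V$ increases with $V$, and $Q_V(h)=1$ for a face on the boundary of $\Lambda$. We use Theorem 1.4 of Ref.~\cite{BLV}. It provides constants $\gamma,\epsilon>0$ with the following property. If $V$ contains the corners of $h$, and $V$ and its complement are connected, then
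\begin{equation}\label{E:BLV}
Q_V(h)=\gamma\,\rad^{1/4}\,[1+O(\rad^{-\epsilon})],
\end{equation}
uniformly in $V$. Here $\rad$ is the conformal radius at $h$ of the union of the unit squares centered at the points of $V$.

Next, $g_V$ is the maximum of $2\psi(z)-\psi\cdot(4-A_h)\psi$ over $\psi$ supported on $V$, so it also increases with $V$. The quadratic form is the sum of $[\psi(w)-\sigma_{ww'}\psi(w')]^2$ over edges. The four edges around $h$ have sign product $-1$, so they alone give a positive definite form in the four corner values. Thus $g_V$ is bounded. By monotonicity it tends to a limit $g_\infty$, uniformly as the distance from $h$ to the complement of $V$ grows.

\begin{lemma}\label{L:const}
We have $g_\infty=\frac12$, and the constant $\gamma$ in Eq.~(\ref{E:BLV}) has the value given in Eq.~(\ref{E:asym}).
\end{lemma}

\begin{pf}
Take $V=\{x+y\ge1,\ x\le R,\ y\le R\}$, $h=(L+\frac12,L+\frac12)$ and $z=(L+1,L+1)$. Choose the cut that crosses the edges joining the sites $(j,j)$, $j\le L$, to the side $x>y$. Let $S$ be the Schur complement of $4-A$ onto the diagonal sites $(j,j)$. The two sides of the diagonal are mirror images and contribute equally to $S$. The cut therefore replaces $S$ by $\frac12(S+\Sigma S\Sigma)$, where $\Sigma$ reverses the signs of the first $L$ coordinates. This is the direct sum of the two diagonal blocks of $S$. Denoting leading $L\times L$ minors by $[\,\cdot\,]_L$, Jacobi's identity for complementary minors gives
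\[
Q_V(h)=[S]_L\,[S^{-1}]_L,\qquad g_V=[S^{-1}]_{L+1}/[S^{-1}]_L .
\]

The entries of $S$ and $S^{-1}$ are sums over walks, and they converge monotonically to their half-plane values as $R\to\infty$. To find these values, consider for $0<\vartheta<\pi$ the bounded function
\[
\Psi_\vartheta(x,y)=\sin\frac{\vartheta(x+y)}2\left(\frac{1-\sin(\vartheta/2)}{\cos(\vartheta/2)}\right)^{|x-y|}.
\]
It vanishes on $x+y=0$ and is harmonic off the diagonal. On the diagonal, $(4-A)\Psi_\vartheta=4\sin(\vartheta/2)\Psi_\vartheta$. Bounded solutions of the Dirichlet problem are unique in two dimensions, so
\[
S^{\pm1}(j,l)=\frac2\pi\int_0^\pi\sin j\vartheta\,\sin l\vartheta\,\Big(4\sin\frac\vartheta2\Big)^{\pm1}d\vartheta .
\]

Put $X=\cos\vartheta$. Then $\sin(j+1)\vartheta=(2^jX^j+\cdots)\sin\vartheta$, and the two matrices become Gram matrices for the weights $2^{3/2}(1-X)(1+X)^{1/2}$ and $2^{-3/2}(1+X)^{1/2}$. For the weight $(1-X)^a(1+X)^b$, the monic Jacobi polynomial of degree $j$ has squared norm \cite{Szego}
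\[
\mathcal N_j(a,b)=2^{2j+a+b+1}\,\frac{j!\,\Gamma(j+a+1)\,\Gamma(j+b+1)\,\Gamma(j+a+b+1)}{\Gamma(2j+a+b+1)\,\Gamma(2j+a+b+2)} .
\]
Write $\omega(j)=\Gamma(j)^2/[\Gamma(j-\frac12)\Gamma(j+\frac12)]$. The duplication formula gives
\begin{align*}
\frac{[S]_{j+1}}{[S]_j}&=\frac2\pi\,4^j\,2^{3/2}\mathcal N_j(1,\tfrac12)=2\,\frac{2j+3}{2j+2}\,\omega(2j+3),\\
\frac{[S^{-1}]_{j+1}}{[S^{-1}]_j}&=\frac2\pi\,4^j\,2^{-3/2}\mathcal N_j(0,\tfrac12)=\frac12\,\omega(2j+2).
\end{align*}
Since $\omega(j)\to1$, the second line proves that $g_\infty=\frac12$. Multiplying the two lines over $j<L$ gives
\[
\lim_{R\to\infty}Q_V(h)=\prod_{j=2}^{2L+1}\omega(j)\;\prod_{j=1}^L\frac{2j+1}{2j}.
\]
The last product is asymptotic to $2\sqrt{L/\pi}$, and $\omega(1)=2/\pi$. The product $\prod_{j=1}^l\omega(j)$ is the diagonal correlation of the critical Ising model, which is asymptotic to $2^{1/12}e^{3\zeta'(-1)}l^{-1/4}$ \cite{McCoy}. So the limit of $Q_V(h)$ is asymptotic to $\sqrt\pi\,2^{-1/6}e^{3\zeta'(-1)}L^{1/4}$. The conformal radius of the limiting staircase half-plane at $h$ is $2^{3/2}L+O(1)$. Comparison with Eq.~(\ref{E:BLV}) gives $\gamma$.
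\end{pf}

\noindent\emph{Proof of Theorem \ref{T:asym}.}
By Eqs.~(\ref{E:ratio}) and (\ref{E:BLV}) and Lemma \ref{L:const}, vertices and faces both satisfy
\[
a(h)/\tau=\gamma\,\rad_\Omega(h)^{1/4}\,[1+o(1)],
\]
uniformly as the distance from $h$ to $\partial\Omega$ grows. Here we use that moving $h$, or the sides of the rectangle, by $O(1)$ changes the conformal radius by a factor $1+o(1)$. This follows from inclusion and scaling. For fixed $L$, the vacancies within distance $L$ of the boundary contribute $O(p+q)$ to $a(m,n)/\tau$. The integral in Eq.~(\ref{E:asym}) is of order $pq\min(p,q)^{1/4}$, so they are negligible. There are two vacancy sites per unit area, and summing over them proves Eq.~(\ref{E:asym}).

When $(p+1)/(q+1)\to\xi$, the integral is asymptotic to $(q+1)^{9/4}I(\xi)$. The number of spanning trees satisfies \cite{DD}
\[
\tau\sim2^{5/4}\,(q+1)^{-1/2}\,\eta(i\xi)\,e^{4G(p+1)(q+1)/\pi}\,(1+\sqrt2)^{-(p+q+2)} .
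\]
Substituting $p+1=(m+1)/2$ and $q+1=(n+1)/2$ gives Eq.~(\ref{E:fsc}). \hfill$\square$

\medskip
The same facts explain the strip data of Ref.~\cite{Kong}. For fixed $n$, the quantities $Q_\Lambda$ and $g_\Lambda$ are bounded and increase with the domain. They therefore converge as the vacancy moves away from both ends of the strip, and $a(m,n)/(m\tau)$ tends to a positive limit. Also $\tau=\prod_{l=1}^qC_p\big(4-2\cos\frac{\pi l}{q+1}\big)$ is asymptotically a pure exponential in $m$. So the coefficient of $\ln m$ is exactly $1$ for every fixed odd width, as Kong found. Equation (\ref{E:kong}) fails when both sides grow, because the conformal radius and $\tau$ contribute the additional factor $n^{1/4}n^{-1/2}$.

\section{Discussion}\label{S:discussion}

Different positions of the vacancy control the arithmetic and the size of $a(m,n)$. Modulo a fixed power of $2$, only a bounded number of positions near the center contribute to $c_k$. This gives Kong's congruence, its refinement modulo $32$, and eventual periodicity modulo all powers of $2$. The last property is a counterpart for odd squares of Cohn's continuity theorem for even squares \cite{Cohn}.

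For the free energy, by contrast, the whole lattice contributes. The proof of Theorem \ref{T:asym} shows that the vacancy has a limiting density proportional to $\rad_\Omega^{1/4}$. The resulting coefficient $7/4$ is the one suggested by the central estimate of Ref.~\cite{BBGJ}. Kong's own fit for square lattices, with the coefficient left free, gave $1.74647$ \cite{Kong}. He attributed the difference from $2$ to the small lattice sizes, but the fit was in fact close to the true value.

We have not settled whether $c_k$ is squarefree for $k>1$. Our arguments depend on $4$ being $2$-adically small, and they give no information at odd primes. The least period in Theorem \ref{T:periodic} for $e\ge6$ and the rate of convergence in Eq.~(\ref{E:fsc}) also remain to be determined.

\end{document}
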